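\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\newtheorem{Def}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Gt}{\overline{G}}
\newcommand{\Tt}{\overline{T}}
\newcommand{\Yt}{Y_{Q,n}}
\newcommand{\wt}{\tilde{w}}
\newcommand{\htt}{\tilde{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}{\,:\,}
\newcommand{\qand}{\quad\text{and}\quad}

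\title[Counting pseudo-spherical representations]{A short proof of the enumeration of pseudo-spherical representations for covers of split tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Karasiewicz and Takeda determined the number and the dimension of the pseudo-spherical representations of the maximal compact subgroup of a Brylinski-Deligne cover of a split $p$-adic torus. They also counted the distinguished ones and showed that these are Weyl-invariant.

We give a short proof of the whole theorem, uniform in the residual characteristic. It rests on one fact: the units modulo the integral radical of the $n$-th order Hilbert symbol form a flat $\Z/n\Z$-module. Neither a normal form for the Hilbert symbol nor an existence theorem for distinguished characters is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


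\section{Introduction}


Spherical representations of $n$-fold covers of $p$-adic tori have long been understood when $p\nmid n$; see \cite{KP84,W09}. For $p\mid n$, substitutes were first found for particular double covers, as in \cite{LS10,Kar}. Recently Karasiewicz and Takeda \cite{KT26} defined pseudo-spherical representations for every Brylinski-Deligne (BD) cover of a split torus. Their main theorem enumerates these representations, and the distinguished ones among them are the starting point for the construction of Iwahori types in \cite{KT25}.

The purpose of this paper is to give a simpler proof of that theorem.

To state it, let $F$ be a $p$-adic field with ring of integers $\Ocal$, containing $n$ distinct $n$-th roots of unity. Let $R\subset\Ocal^{\times}$ be the radical of the restriction of the $n$-th order Hilbert symbol to $\Ocal^{\times}$, and put $A=\Ocal^{\times}/R$. Let $\Tt$ be an $n$-fold BD cover of a split torus $T=Y\otimes F^{\times}$, let $\Yt\subset Y$ be its modified cocharacter lattice, and let $\Tt_{0}$ be its maximal compact subgroup. The cover comes with a splitting over $T_{R}=Y\otimes R$. A genuine irreducible representation of $\Tt_{0}$ is pseudo-spherical when the image of this splitting has a nonzero fixed vector.

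\begin{Thm}[Karasiewicz-Takeda; see Theorem \ref{Thm:Main}]
Up to isomorphism, $\Tt_{0}$ has $|(\Yt/nY)\otimes A|$ pseudo-spherical representations, all of dimension $|(Y/\Yt)\otimes A|^{1/2}$.

If $T$ is a maximal torus of a split reductive group and the BD datum satisfies \ref{H1} and \ref{H2}, then $|(\Yt/J_{n})\otimes A|$ of them are distinguished, where $J_{n}=nY+\Yt^{sc}$. The distinguished ones are Weyl-invariant.
\end{Thm}

The only earlier proof that we know of is the original one, which has two substantial parts. The first computes the center of $\Tt_{0}/T_{R}$. It uses the structure theory of skew-symmetric forms over local rings to decompose $A$ into orthogonal blocks, with extra cases when $p=2$. It then factors $\Tt_{0}/T_{R}$ accordingly and finds the center of each kind of factor \cite[\S\S 2.2, 4.2, 4.3, Appendix A]{KT26}. The second part treats the distinguished representations. It starts from the existence theorem for distinguished characters of Gan-Gao \cite[Theorem 6.6]{GG18}, extracts a splitting from such a character, and compares this with the splitting over $T_{R}$ by means of a Smith normal form \cite[\S\S 2.5, 3.4, 4.5]{KT26}.

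We replace each part by one application of the exactness of $-\otimes A$ on $\Z/n\Z$-modules. For the first, the definition of $R$ shows that the center of $\Tt_{0}/T_{R}$ is the preimage of the kernel of $b\otimes 1_{A}$, where $b$ is the linear map given by the bilinear form of the cover modulo $n$. By exactness this kernel is $(\Yt/nY)\otimes A$. For the second, the elements that a distinguished character has to kill are the values of a bilinear map, and hypotheses \ref{H1} and \ref{H2} make this map factor through $(J_{n}/nY)\otimes A$. By exactness the resulting homomorphism is a splitting. As a by-product we get a necessary and sufficient condition for a distinguished pseudo-spherical representation to exist.

Several ingredients come from earlier work. The definitions, the splitting over $T_{R}$, the structure of the group $A$, and the plan of counting central characters are from \cite{KT26}. Propositions \ref{Prop:Center} and \ref{Prop:Split} are forms of \cite[Propositions 4.8 and 4.11]{KT26}; our contribution is their direct proofs. The closest antecedent of the first is Weissman's computation of the center of $\Tt$ \cite[Proposition 4.1]{W09}, which diagonalizes the bilinear form and uses the nondegeneracy of the Hilbert symbol. The lattice $J_{n}$, the map $\s_{\eta}$, and the computation behind Weyl invariance are due to Gan-Gao \cite[\S 6]{GG18}. The Hilbert symbol on units is also studied in Dalla Torre's thesis \cite{DT19}. As input we take only standard facts about local fields and the formulas \eqref{Eq:Mult} and \eqref{Eq:Conj} that describe a BD cover; the rest is proved here.

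The paper is arranged as follows. Section \ref{S:Prelim} establishes the exactness statement and recalls the formulas for BD covers. Section \ref{S:Main} contains the definitions and the full statement of the theorem, and Section \ref{S:Proof} contains its proof.


\section{Preliminaries}\label{S:Prelim}


Let $F/\Q_{p}$ be an extension of degree $d$, with ring of integers $\Ocal$, uniformizer $\varpi$ and normalized valuation $\val$. Assume that the group $\mu_{n}$ of $n$-th roots of unity in $F$ has order $n$, and write $n=p^{\ell}m$ with $p\nmid m$. Fix a faithful character $\epsilon:\mu_{n}\to\C^{\times}$, and call a representation \emph{genuine} if $\mu_{n}$ acts by $\epsilon$. Representations are smooth, and tensor products are over $\Z$.

\subsection{The Hilbert symbol on units}

We use two standard facts \cite[II.5.7 and V.3.2]{Neu}. First, $\Ocal^{\times}\cong\mu(F)\times\Z_{p}^{d}$, where $\mu(F)$ is the finite cyclic group of roots of unity in $F$. Second, the $n$-th order Hilbert symbol $(-,-)$ is a perfect $\mu_{n}$-valued pairing on $F^{\times}/F^{\times n}$ satisfying $(a,b)(b,a)=1$ and $(a,-a)=1$. Put
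\[
R=\{r\in\Ocal^{\times}\st (r,u)=1\text{ for all }u\in\Ocal^{\times}\}\qand A=\Ocal^{\times}/R.
\]
Note that $\Ocal^{\times n}\subset R$.

\begin{Lem}\label{Lem:Flat}
We have $A\cong(\Z/p^{\ell}\Z)^{d}$. Hence for finite $\Z/n\Z$-modules $N$ there is an isomorphism $N\otimes A\cong(N\otimes\Z_{p})^{d}$, natural in $N$, and the functor $-\otimes A$ is exact on such modules.
\end{Lem}

\begin{proof}
Consider the homomorphism
\[
f:\Ocal^{\times}/\Ocal^{\times n}\longrightarrow\mu_{n}\times A,\qquad u\mapsto\big((u,\varpi),\,uR\big).
\]
An element of its kernel pairs trivially with $\varpi$ and with $\Ocal^{\times}$, so is an $n$-th power. Thus $f$ is injective. Let $\zeta$ generate $\mu_{n}$, and choose $r\in F^{\times}$ with $(r,a)=\zeta^{\val(a)}$ for all $a\in F^{\times}$. Since $(r,-r)=1$, we have $n\mid\val(r)$, so we may take $r$ to be a unit. Then $f(r)=(\zeta,1)$, and so $f$ is surjective. Therefore
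\[
\Z/n\Z\times A\;\cong\;\Ocal^{\times}/\Ocal^{\times n}\;\cong\;\Z/n\Z\times(\Z/p^{\ell}\Z)^{d},
\]
and comparing elementary divisors gives the first claim. The others follow because $\Z/p^{\ell}\Z=\Z_{p}/n\Z_{p}$ and $\Z_{p}$ is flat over $\Z$.
\end{proof}

\subsection{Brylinski-Deligne covers}

Let $G$ be the group of $F$-points of a pinned split connected reductive group, possibly a torus. Let $T=Y\otimes F^{\times}$ be its split maximal torus, $\Delta\subset\Phi$ the simple roots and the roots, $Y^{sc}\subset Y$ the coroot lattice, and $W$ the Weyl group. We write $y(u)$ for $y\otimes u$, and $t^{x}$ for the value at $t\in T$ of a character $x\in\operatorname{Hom}(Y,\Z)$.

Let $\mu_{n}\hookrightarrow\Gt\stackrel{\pr}{\twoheadrightarrow}G$ be the BD cover \cite{BD01} incarnated by a pair $(D,\eta)$, as in \cite[\S\S 2.6, 2.7]{GG18}. Here $\eta:Y^{sc}\to F^{\times}$ is a homomorphism, and $D$ is a $\Z$-valued bilinear form on $Y$ such that $Q(y)=D(y,y)$ is $W$-invariant. Put $B(y,z)=D(y,z)+D(z,y)$. As in \cite{KT26}, the form $D$ is taken to be \emph{fair} \cite{W14}: if $\alpha\in\Delta$ and $Q(\alpha^{\vee})$ is even, then $D(\alpha^{\vee},y)$ and $D(y,\alpha^{\vee})$ are even for all $y\in Y$.

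Let $\Tt_{0}\subset\Tt$ be the preimages in $\Gt$ of $T_{0}=Y\otimes\Ocal^{\times}$ and $T$. The incarnation provides a continuous section $\s:T\to\Tt$ with $\s(1)=1$ and
\begin{equation}\label{Eq:Mult}
\s(y(u))\,\s(t)=(u,t^{D(y,-)})\,\s(y(u)t)\qquad(y\in Y,\ u\in F^{\times},\ t\in T).
\end{equation}
It follows that $[\s(y(u)),\s(z(v))]=(u,v)^{B(y,z)}$. Commutators in $\Tt$ are central, hence bimultiplicative, and so
\begin{equation}\label{Eq:Comm}
[\s(t),\s(z(v))]=(t^{B(z,-)},v)\qquad(t\in T,\ z\in Y,\ v\in F^{\times}).
\end{equation}

For $\alpha\in\Delta$, the pinning determines a lift $\wt_{\alpha}=\wt_{\alpha}(1)\in\Gt$ of the reflection in $\alpha$. Conjugation by these lifts defines the action of $W$ on isomorphism classes of representations of $\Tt_{0}$. It is given by
\begin{equation}\label{Eq:Conj}
\wt_{\alpha}\,\s(y(u))\,\wt_{\alpha}^{-1}=\s(y(u))\,\htt_{\alpha}(u^{-\la\alpha,y\ra}),\qquad
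\htt_{\alpha}(v)=(\eta(\alpha^{\vee}),v)\,\s(\alpha^{\vee}(v));
\end{equation}
see \cite[Propositions 11.3 and 11.9]{BD01} and \cite[Proposition 2.5]{GG18}.

For an integer $k\geq1$ and $\alpha\in\Phi$, let $k_{\alpha}=k/\gcd(k,Q(\alpha^{\vee}))$, which is the order of $Q(\alpha^{\vee})$ in $\Z/k\Z$. Define
\[
Y_{Q,k}=\{y\in Y\st B(y,Y)\subset k\Z\},\qquad
Y_{Q,k}^{sc}=\sum_{\alpha\in\Phi}\Z\,k_{\alpha}\alpha^{\vee},\qquad
J_{k}=kY+Y_{Q,k}^{sc}.
\]
The invariance of $B$ under the reflection in $\alpha$ gives $B(\alpha^{\vee},y)=\la\alpha,y\ra Q(\alpha^{\vee})$. Consequently $J_{k}\subset Y_{Q,k}$, and
\begin{equation}\label{Eq:Div}
n_{\alpha}\mid\la\alpha,y\ra\qquad(y\in\Yt,\ \alpha\in\Phi).
\end{equation}
By \eqref{Eq:Div}, the span of the $n_{\alpha}\alpha^{\vee}$ with $\alpha\in\Delta$ is stable under the simple reflections, so it is all of $\Yt^{sc}$.

\subsection{Distinguished characters}

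For $y\in Y^{sc}$ and $u\in\Ocal^{\times}$, put
\[
\s_{\eta}(y,u)=(\eta(y),u)\,\s(y(u))\in\Tt_{0}.
\]
The next lemma is the well-definedness of the map $\s_{\eta}$ of \cite[\S 6]{GG18}. We include the verification.

\begin{Lem}\label{Lem:Bilinear}
On $\Yt^{sc}\times\Ocal^{\times}$, the map $\s_{\eta}$ takes central values and is a homomorphism in each variable.
\end{Lem}

\begin{proof}
The values are central by \eqref{Eq:Comm}. By \eqref{Eq:Mult}, it remains to check that $(u,v)^{Q(y)}=1$ and $(u,u)^{D(y,z)}=1$ for $y,z\in\Yt^{sc}$. Both expressions are multiplicative in $y$, the first because $n$ divides $B$ on $\Yt$. So we may take $y=n_{\alpha}\alpha^{\vee}$ with $\alpha\in\Delta$. Then $n\mid Q(y)$. Since $(u,u)^{2}=1$, the second identity is clear for odd $n$. For even $n$ the integer $D(y,z)$ is even: either $Q(\alpha^{\vee})$ is odd and $n_{\alpha}$ is even, or fairness applies.
\end{proof}

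\begin{Def}\label{Def:Dist}
A genuine character of the center $Z(\Tt_{0})$ is \emph{distinguished} if, for all $u\in\Ocal^{\times}$, it is trivial on $\s_{\eta}(y,u)$ for $y\in\Yt^{sc}$ and on $\s(y(u^{n}))$ for $y\in Y$.
\end{Def}

This is the definition of \cite[\S 2.6]{KT26}: the two families generate the images in $Z(\Tt_{0})$ of the groups denoted there by $\s_{\eta}(T_{Q,n}^{sc}(\Ocal))$ and $\tilde{g}(T_{0})$.


\section{Main Theorem}\label{S:Main}


In this section we recall the notion of pseudo-spherical representation and state the theorem in full.

\subsection{Pseudo-spherical representations}

Let $T_{R}=Y\otimes R$, an open subgroup of $T_{0}$. The symbols in \eqref{Eq:Mult} and \eqref{Eq:Comm} are trivial when one entry lies in $R$ and the other is a unit. Hence $\s|_{T_{R}}$ is a homomorphism, and its image is an open central subgroup of $\Tt_{0}$. The finite group $H=\Tt_{0}/\s(T_{R})$ is then a central extension
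\[
1\longrightarrow\mu_{n}\longrightarrow H\stackrel{\pr}{\longrightarrow}Y\otimes A\longrightarrow1.
\]

\begin{Def}[{\cite[Definitions 3.2 and 3.3]{KT26}}]
A genuine irreducible representation of $\Tt_{0}$ is \emph{pseudo-spherical} if it has a nonzero $\s(T_{R})$-fixed vector. It is \emph{distinguished pseudo-spherical} if moreover its central character is distinguished.
\end{Def}

Since $\s(T_{R})$ is central, the pseudo-spherical representations are exactly the genuine irreducible representations of $H$. Let $S\subset Z(H)$ be the subgroup generated by the classes of the $\s_{\eta}(y,u)$ with $y\in\Yt^{sc}$ and $u\in\Ocal^{\times}$. The second family in Definition \ref{Def:Dist} lies in $\s(T_{R})$, so a pseudo-spherical representation is distinguished if and only if it is trivial on $S$.

\subsection{Statement of the theorem}

The hypotheses on $\eta$ are those of \cite{KT26}.

\begin{enumerate}[label=\textbf{(H\arabic*)}, ref=(H\arabic*)]
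\item\label{H1} The homomorphism $Y^{sc}\to F^{\times}/F^{\times n}$ induced by $\eta$ extends to $Y$.
\item\label{H2} $\eta(Y^{sc})\subset\Ocal^{\times}F^{\times n}$.
\end{enumerate}

\begin{Thm}[{\cite[Theorem 3.4]{KT26}}]\label{Thm:Main} $ $
\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item Every pseudo-spherical representation of $\Tt_{0}$ has dimension
\[
\big|Y/Y_{Q,p^{\ell}}\big|^{d/2}=\big|(Y/\Yt)\otimes A\big|^{1/2},
\]
and the number of their isomorphism classes is
\[
\big|Y_{Q,p^{\ell}}/p^{\ell}Y\big|^{d}=\big|(\Yt/nY)\otimes A\big|.
\]
\item Assume \ref{H1} and \ref{H2}. Then the number of isomorphism classes of distinguished pseudo-spherical representations of $\Tt_{0}$ is
\[
\big|Y_{Q,p^{\ell}}/J_{p^{\ell}}\big|^{d}=\big|(\Yt/J_{n})\otimes A\big|,
\]
and each of them is $W$-invariant.
\end{enumerate}
\end{Thm}


\section{Proof of the main theorem}\label{S:Proof}


In this section we determine $Z(H)$ and $S$, and read off Theorem \ref{Thm:Main}. For a lattice $L$ with $nY\subset L\subset Y$, put
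\[
M_{L}=(L/nY)\otimes A.
\]
By Lemma \ref{Lem:Flat}, $M_{L}$ is a subgroup of $M_{Y}=Y\otimes A=H/\mu_{n}$, generated by the classes of the $y(u)$ with $y\in L$ and $u\in\Ocal^{\times}$. For $nY\subset L'\subset L$ we have $M_{L}/M_{L'}\cong(L/L')\otimes A$.

\subsection{Central characters}

We begin with the usual Stone-von Neumann theorem (compare \cite[Theorem 3.1]{W09} and \cite[Proposition 2.2]{ABPTV}), in the form needed for counting.

\begin{Lem}\label{Lem:SvN}
A genuine irreducible representation of $H$ is determined by its central character and has dimension $[H:Z(H)]^{1/2}$. If $C\subset Z(H)$ is a subgroup with $C\cap\mu_{n}=1$, then exactly $[Z(H):\mu_{n}C]$ of these representations are trivial on $C$.
\end{Lem}

\begin{proof}
Let $\theta$ be the trace of such a representation. A noncentral $h\in H$ is conjugate to $\zeta h$ for some $1\neq\zeta\in\mu_{n}$, so $\theta(h)=\epsilon(\zeta)\theta(h)$ and $\theta(h)=0$. Now $\la\theta,\theta\ra=1$ reads $\theta(1)^{2}|Z(H)|=|H|$, and the first assertion follows. Every genuine character of $Z(H)$ is the central character of a constituent of the representation it induces. Finally, the character $\epsilon\times1$ of $\mu_{n}\times C$ has $[Z(H):\mu_{n}C]$ extensions to $Z(H)$.
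\end{proof}

\subsection{The center of $H$}

\begin{Prop}\label{Prop:Center}
The center $Z(H)$ is the preimage of $M_{\Yt}$.
\end{Prop}

\begin{proof}
Let $z_{1},\dots,z_{k}$ be a basis of $Y$. The map
\[
b:Y/nY\longrightarrow(\Z/n\Z)^{k},\qquad y\mapsto\big(B(z_{i},y)\big)_{i},
\]
has kernel $\Yt/nY$, and $b\otimes1_{A}:Y\otimes A\to A^{k}$ sends the class of $t\in T_{0}$ to $(t^{B(z_{i},-)}R)_{i}$. By \eqref{Eq:Comm}, the class of $\s(t)$ is central in $H$ if and only if $(t^{B(z_{i},-)},v)=1$ for all $i$ and all $v\in\Ocal^{\times}$. By the definition of $R$, this says that the class of $t$ lies in $\ker(b\otimes1_{A})$. By Lemma \ref{Lem:Flat}, this kernel is $(\ker b)\otimes A=M_{\Yt}$.
\end{proof}

\subsection{The subgroup $S$}

\begin{Prop}\label{Prop:Split}
Assume \ref{H1} and \ref{H2}. Then $\pr$ maps $S$ isomorphically onto $M_{J_{n}}$.
\end{Prop}

\begin{proof}
Let $y\in\Yt^{sc}$ and $u\in\Ocal^{\times}$, and suppose that $y\in nY$ or $u\in R$. Then $y(u)\in T_{R}$, so the class of $\s_{\eta}(y,u)$ in $H$ is $(\eta(y),u)\in\mu_{n}$. This symbol is trivial: if $y\in nY$, then $\eta(y)\in F^{\times n}$ by \ref{H1}, and if $u\in R$, then \ref{H2} applies. By Lemma \ref{Lem:Bilinear}, the map $\s_{\eta}$ therefore induces a surjective homomorphism
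\[
M_{J_{n}}=\big(\Yt^{sc}/(\Yt^{sc}\cap nY)\big)\otimes A\longrightarrow S.
\]
Its composite with $\pr$ is the natural map $M_{J_{n}}\to M_{Y}$, which is injective by Lemma \ref{Lem:Flat}.
\end{proof}

\subsection{Enumeration}

By Proposition \ref{Prop:Center} and Lemma \ref{Lem:SvN} with $C=1$, there are $|M_{\Yt}|$ pseudo-spherical representations, each of dimension $[M_{Y}:M_{\Yt}]^{1/2}$. Under \ref{H1} and \ref{H2}, Proposition \ref{Prop:Split} allows us to take $C=S$, and so $[M_{\Yt}:M_{J_{n}}]$ of them are distinguished. These are the right-hand sides of the three formulas in Theorem \ref{Thm:Main}.

For the left-hand sides, let $L_{k}'\subset L_{k}$ be any two members of the chain $kY\subset J_{k}\subset Y_{Q,k}\subset Y$. The definitions give
\[
mL_{p^{\ell}}\subset L_{n}\subset L_{p^{\ell}},
\]
and likewise for $L'$; in the case of $J_{k}$, use $(p^{\ell})_{\alpha}\mid n_{\alpha}\mid m(p^{\ell})_{\alpha}$. Since $m$ is invertible in $\Z_{p}$, these inclusions become equalities after tensoring with $\Z_{p}$. Thus $(L_{n}/L_{n}')\otimes\Z_{p}$ is isomorphic to the $p$-group $L_{p^{\ell}}/L'_{p^{\ell}}$, and Lemma \ref{Lem:Flat} gives
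\[
\big|(L_{n}/L_{n}')\otimes A\big|=\big|L_{p^{\ell}}/L'_{p^{\ell}}\big|^{d}.
\]
This proves all three formulas.

\begin{Rmk}
The proof of Proposition \ref{Prop:Split} uses \ref{H1} and \ref{H2} only through the condition
\[
(\eta(y),u)=1\quad\text{for all $y\in\Yt^{sc}$ and $u\in\Ocal^{\times}$ with $y\in nY$ or $u\in R$.}
\]
If this condition fails, the same proof shows that $S\cap\mu_{n}\neq1$, so no genuine representation is trivial on $S$. Hence, for arbitrary $\eta$, the condition is equivalent to the existence of a distinguished pseudo-spherical representation of $\Tt_{0}$, and the count in Theorem \ref{Thm:Main}(2) is valid whenever one exists. For the analogous existence question for $Z(\Tt)$, see \cite[\S 6]{GG18}.
\end{Rmk}

\subsection{Weyl invariance}

The following proposition completes the proof of Theorem \ref{Thm:Main}.

\begin{Prop}
Assume \ref{H2}. Then every distinguished pseudo-spherical representation $\tau$ of $\Tt_{0}$ is $W$-invariant.
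\end{Prop}

\begin{proof}
Let $\alpha\in\Delta$ and put $\tau'(h)=\tau(\wt_{\alpha}h\wt_{\alpha}^{-1})$. For $y\in Y$ and $u\in\Ocal^{\times}$, formula \eqref{Eq:Conj} reads
\[
\wt_{\alpha}\,\s(y(u))\,\wt_{\alpha}^{-1}=\s(y(u))\;\s_{\eta}\big(-\la\alpha,y\ra\alpha^{\vee},\,u\big).
\]
If $u\in R$, the last factor lies in $\s(T_{R})$ by \ref{H2}. If $y\in\Yt$, its class lies in $S$ by \eqref{Eq:Div}. In either case $\tau$ is trivial on this factor, so $\tau'$ and $\tau$ agree at $\s(y(u))$. The first case shows that $\tau'$ is a genuine irreducible representation of $H$. The second, with Proposition \ref{Prop:Center}, shows that $\tau'$ and $\tau$ agree on $Z(H)$. Hence $\tau'\cong\tau$ by Lemma \ref{Lem:SvN}. As the simple reflections generate $W$, we are done.
\end{proof}


\end{document}
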